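\documentclass[aps,prd]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Suppression of the staggered spin susceptibility by a gauge boson mass:\\ full scalar vertex and real frequencies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine analytically how a gauge boson mass $\zeta$ changes the staggered spin susceptibility of QED$_3$ in the Wigner phase. In the gauge in which the coupled Dyson-Schwinger equations are solved exactly, we sum the ladder for the scalar vertex and prove that the static susceptibility is a completely monotone function of $\zeta^2$ wherever this phase is stable. For $N<N_c=128/3\pi^2$ flavors it has a simple pole at a unique critical mass. For $N>N_c$ its suppression at small mass is of order $(\zeta^2)^{\sqrt{1-N_c/N}}$. The stable phase has no spin exciton below the continuum. At order $1/N$, where no truncation is needed, we obtain the real-frequency susceptibility as a single integral of elementary functions. It decreases with $\zeta$ at every frequency and has no resonance.
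\end{abstract}

\maketitle

\section{introduction}

Quantum electrodynamics in three space-time dimensions (QED$_3$) is one of the simplest gauge theories in which dynamical chiral symmetry breaking can be studied \cite{Pisarski,Nash}. It also describes the staggered flux state of underdoped cuprates at low energy \cite{KimLee}. There the massless Dirac fermions are spinons, and gauge fluctuations enhance their antiferromagnetic correlations \cite{RW,Franz}. In the superconductor the gauge boson has a mass $\zeta$. Solutions of the Dyson-Schwinger equations (DSEs) show that a large enough mass removes the chirally broken (Nambu) phase and leaves the symmetric (Wigner) phase \cite{LiuCheng}.

The effect of $\zeta$ on the staggered spin susceptibility has been approached in three ways. Rantner and Wen \cite{RW} reduced the $1/N$ correction to a momentum integral, which for $\zeta\neq0$ they evaluated numerically and represented by trial functions. Seradjeh and Herbut \cite{SH} turned the ladder equation into an approximate Schr\"odinger equation and found spin excitons at strong coupling. They used a constant gauge parameter and left open whether excitons occur at the physical coupling once the Ward identity is enforced. Li {\it et al.} \cite{Li13,Li14} expressed the susceptibility through the dressed propagator and the dressed scalar vertex. In Ref.~\cite{Li14} they solved the Landau gauge DSEs numerically for $N=2$, replaced the scalar vertex by the bare one, and observed that the static Wigner susceptibility falls as $\zeta$ grows. The scalar vertex and real frequencies were left out of that calculation.

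In this paper we include both. Within the DSE approach we prove the suppression for every $N$, with the vertex summed to all orders. We also find its critical behavior and exclude excitons in the stable phase. At order $1/N$ we prove the suppression at every Euclidean momentum and every real frequency. The vertex is essential here, since the bare-vertex susceptibility of Ref.~\cite{Li14} turns out not to depend on $\zeta$ at this order.

\section{a position-space integral formula for the staggered spin susceptibility}

We consider $N$ four-component massless fermions in Euclidean space, and write $\int_k=\int d^3k/(2\pi)^3$ and $k_\pm=k\pm P/2$. The staggered spin is a flavor-nonsinglet scalar bilinear. Up to normalization, its susceptibility and the ladder equation for its vertex are \cite{Li14}
\begin{align}
\chi(P)&=-\frac14\int_k {\rm Tr}\,[G(k_+)\Gamma(k,P)G(k_-)], \label{chi}\\
\Gamma(p,P)&={\bf 1}-\int_k D_{\mu\nu}(p-k)\,\gamma_\mu G(k_+)\Gamma(k,P)G(k_-)\gamma_\nu , \label{bse}
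\end{align}
where $G^{-1}(p)=i\gamma\cdot p\,A(p^2)+B(p^2)$. As in Ref.~\cite{Li14}, the mass is added to the inverse gauge propagator, whose transverse part is $D(q)=e^2/\{q^2[1+\Pi(q^2)]+\zeta^2\}$. The polarization of free massless fermions gives
\begin{equation}
D(q)=\frac{e^2}{q^2+\alpha q+\zeta^2},\qquad \alpha=\frac{Ne^2}{8}. \label{D}
\end{equation}
We shall see that this form is self-consistent. The denominator has no zero for ${\rm Re}\,q\ge0$, so Cauchy's formula in $q^2$ gives
\begin{equation}
D(q)=\int_0^\infty\frac{\rho(m)\,dm}{q^2+m^2},\qquad
\rho(m)=\frac{2e^2\alpha}{\pi}\,\frac{m^2}{(m^2-\zeta^2)^2+\alpha^2m^2},\qquad \int_0^\infty\rho\,dm=e^2. \label{KL}
\end{equation}
The Fourier transform $\tilde D(r)=\int dm\,\rho(m)e^{-mr}/4\pi r$ is therefore positive and decreasing. It is $O(1/r)$ at the origin and, for $\zeta>0$, $O(r^{-4})$ at infinity.

We fix the longitudinal part of $D_{\mu\nu}$ by requiring $A\equiv1$. This is the known nonlocal gauge \cite{NLG,GHR}, which is particularly simple in position space. Add to $\tilde D\,\delta_{\mu\nu}$ the pure gauge term $\partial_\mu(r_\nu f)$, with $f(r)=-r\int_r^\infty\tilde D(s)s^{-2}ds$. Since $rf'=\tilde D+f$, the result is
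\begin{equation}
\tilde D_{\mu\nu}(r)=\frac{V(r)}{4}\,(\delta_{\mu\nu}+\hat r_\mu\hat r_\nu),\qquad
V(r)=4r\int_r^\infty\frac{\tilde D(r)-\tilde D(s)}{s^2}\,ds>0. \label{gauge}
\end{equation}
The free fermion propagator is proportional to $\gamma\cdot\hat r$, and $\gamma_\mu(\gamma\cdot\hat r)\gamma_\mu+(\gamma\cdot\hat r)^3=0$. Thus the self-energy vanishes. For $A=1$ and $B=0$, the vertex ansatz $\frac12[A(p^2)+A(k^2)]\gamma_\mu$ of Ref.~\cite{Li14} equals $\gamma_\mu$, and the fermion loop returns Eq.~(\ref{D}). We have therefore an exact Wigner solution of the coupled DSEs for $A$, $B$ and $\Pi$. It obeys the Ward identity, and its polarization tensor is transverse.

At $P=0$ the vertex is a scalar function $F(k)$, and $\chi=\int_kF/k^2$. Let $\Psi(r)$ be the Fourier transform of $F/k^2$. Then $\chi=\Psi(0)$, and Eq.~(\ref{bse}) becomes $(-\nabla^2-V)\Psi=\delta^3(r)$. The same reduction appears in Ref.~\cite{SH} for a constant gauge parameter. For $u=4\pi r\Psi$ it reads
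\begin{equation}
u(r)=1+\int_0^\infty\min(r,s)V(s)u(s)\,ds,\qquad u(\infty)=F(0). \label{u}
\end{equation}
The useful object is the integrated potential, which is a positive linear functional of $\tilde D$:
\begin{equation}
W(r)=\int_r^\infty V(s)\,ds=2\int_r^\infty\tilde D(s)\Big(1+\frac{r^2}{s^2}\Big)ds. \label{W}
\end{equation}
For $\zeta>0$ it is logarithmic at the origin and $O(r^{-3})$ at infinity. Differentiating Eq.~(\ref{u}) and inserting $u(s)=1+\int_0^su'$, we get
\begin{equation}
u'=W+Hu',\qquad (H\phi)(r)=\int_0^\infty W\big(\max(r,r')\big)\phi(r')\,dr'. \label{H}
\end{equation}
Here $H$ acts on $L^2(0,\infty)$, whose scalar product we denote by $(\cdot,\cdot)$.

As $r\to0$ we have $\Psi=1/4\pi r+u'(r)/4\pi+{\rm const}$, with $u'(r)=W(r)+(W,u')+o(1)$. The constant comes from the logarithm in $W$ and is independent of $\zeta$. So are the linear divergence of the free term and the logarithmic divergence of $W$, and we subtract all three. Using $\int\tilde D\,dr=\int qD\,dq/4\pi$ for the first-order term, we arrive at
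\begin{equation}
\chi(\zeta)=\chi_1(\zeta)+\frac1{4\pi}\sum_{n=0}^\infty(W,H^nW),\qquad
\chi_1=\frac1{8\pi^2}\int_0^\Lambda qD(q)\,dq=\frac{e^2}{8\pi^2}\Big(\ln\frac\Lambda\zeta-\theta\cot\theta\Big). \label{main}
\end{equation}
Here $\cos\theta=\alpha/2\zeta$, with $\theta$ imaginary for $\zeta<\alpha/2$, and terms that vanish as $\Lambda\to\infty$ are dropped. The scale $\Lambda$ only sets an additive constant. Equation (\ref{main}) is the complete ladder sum.

\section{the effect of the gauge boson mass}

Write $\partial=\partial/\partial\zeta^2$. From Eq.~(\ref{D}), $(-\partial)^nD=n!\,D^{n+1}/e^{2n}$. The Fourier transform of $D^{n+1}$ is a convolution of positive functions. Equation (\ref{W}) then gives
\begin{equation}
(-\partial)^nW(r)>0\qquad(n=0,1,2,\dots), \label{CMW}
\end{equation}
that is, $W(r)$ is completely monotone in $\zeta^2$. The Taylor series toward smaller $\zeta^2>0$ converges and has positive terms. Hence $W$ is analytic in $\zeta^2$ in $L^2$, and $H$ is analytic in the Hilbert-Schmidt norm.

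We first find where the ladder converges. We have $H=T^\dagger T$ with $(T\phi)(r)=V^{1/2}(r)\int_0^r\phi$. Thus $H$ is a positive operator, and
\begin{equation}
{\rm Tr}\,H=\int_0^\infty W\,dr=\frac4{3\pi^2}\int_0^\infty D(q)\,dq\le\frac{2e^2}{3\pi\zeta}. \label{trace}
\end{equation}
Its kernel is strictly positive. By the Perron-Frobenius theorem \cite{RS}, $\lambda(\zeta)=\|H\|$ is a simple eigenvalue with a positive normalized eigenfunction $\varphi$. It is analytic in $\zeta^2$, and $\partial\lambda=(\varphi,\partial H\varphi)<0$. By Eq.~(\ref{trace}), $\lambda\to0$ as $\zeta\to\infty$.

As $\zeta\to0$, $W$ increases to a limit $W_0$, with spectral density $\rho_0=(16/\pi N)\,\alpha^2/(m^2+\alpha^2)$. From this density,
\begin{equation}
0\le\frac\kappa r-W_0(r)\le\frac{C}{r^3},\qquad \kappa=\frac{32}{3\pi^2N}. \label{W0}
\end{equation}
Throughout, $C$ and $c$ are positive constants that may change from line to line. The kernel $1/\max(r,r')$ has norm 4 and is dilation invariant \cite{HLP}. The left inequality gives $\lambda(0^+)\le4\kappa$. Dilating a compactly supported trial function to large $r$ gives the reverse bound. Hence
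\begin{equation}
\lambda(0^+)=N_c/N,\qquad N_c=128/3\pi^2,
\end{equation}
which is Nash's critical number \cite{Nash}. For $N<N_c$ there is exactly one mass $\zeta_c>0$ with $\lambda(\zeta_c)=1$. For $N\ge N_c$ we have $\lambda<1$ at every $\zeta>0$, and we set $\zeta_c=0$. The series (\ref{main}) converges for $\zeta>\zeta_c$. It diverges for $0<\zeta\le\zeta_c$, because $(W,H^nW)\ge\lambda^n(\varphi,W)^2$. We call the Wigner phase stable when $\zeta>\zeta_c$.

Each term $(W,H^nW)$ is an integral of a product of values of $W$. By Eq.~(\ref{CMW}) and the Leibniz rule it is completely monotone. The series converges locally uniformly in complex $\zeta^2$ near the stable interval, so it may be differentiated term by term. We obtain, for every $N$ and every $\zeta>\zeta_c$,
\begin{equation}
\boxed{\;(-\partial)^n\chi\;>\;(-\partial)^n\chi_1=\frac{n!}{8\pi^2e^{2n}}\int_0^\infty qD^{n+1}(q)\,dq\;>\;0,\qquad n=1,2,\dots\;} \label{CM}
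\end{equation}
The gauge boson mass thus strictly suppresses the susceptibility in the whole stable phase, and it does so faster than at first order. The same argument shows that
\[
F(0)=1+\int_0^\infty W\,dr+\sum_{n\ge0}(H1,H^nW)
\]
is completely monotone. Here $H1=rW+\int_r^\infty W$ belongs to $L^2$.

For $N<N_c$, which includes $N=2$, we separate the eigenvalue $\lambda$ from the rest of the spectrum of $H$. This gives a Curie-Weiss law,
\begin{equation}
\chi=\frac{(\varphi,W)^2}{4\pi|\partial\lambda|}\bigg|_{\zeta_c}\,\frac1{\zeta^2-\zeta_c^2}+O(1)\qquad(\zeta\downarrow\zeta_c). \label{pole}
\end{equation}
The vertex $F(0)$ has a simple pole with positive residue at the same point. With the bare vertex the susceptibility stays finite at the transition \cite{Li14}.

For $N>N_c$ the limit $\zeta\to0$ is finite, since $\lambda(0^+)<1$ and $W_0\in L^2$. We now find how it is approached. In this part we set $\alpha=1$ and $L=\zeta^{-2}\gg1$, and the constants are independent of $L$. Let $\beta<1/2$ solve $\beta=\kappa+\beta^2$, so that $1-2\beta=\sqrt{1-N_c/N}$.

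The function $w=u'/u$ obeys $w=W+\int_r^\infty w^2$, and $rw\to0$ at infinity. If $rw$ reached $\beta$, then at the largest such $r$ we would have $\beta<\kappa+\beta^2$, which is false. Hence $w\le\beta/r$. The difference $\Delta=\beta/r-w$ then satisfies
\[
0\le\Delta(r)\le\frac\kappa r-W(r)+2\beta\int_r^\infty\frac{\Delta(s)}s\,ds .
\]
Integrating from 1 to $R$ and using $\Delta\le\beta/s$ for $s>R$, we find
\begin{equation}
(1-2\beta)\int_1^R\Delta\,dr\le\int_1^R\Big(\frac\kappa r-W\Big)dr+2\beta^2. \label{Delta}
\end{equation}

Next we estimate $\delta W=W_0-W$. We have $D_0-D=\zeta^2D_0D/e^2$, and $\tilde D\le\tilde D_0\le C/r^2$. The convolution of $r^{-2}$ with itself is $\pi^3/r$. Therefore $\tilde D_0-\tilde D\le C\min(1/Lr,1/r^2)$, and
\begin{equation}
\delta W\le\frac CL\Big(1+\ln\frac Lr\Big)\quad(r\le L),\qquad \delta W\le\frac\kappa r\quad(r\ge L). \label{dW}
\end{equation}
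Equations (\ref{W}) and (\ref{main}) also give $\delta W(r)\le2\delta W(0)=O(L^{-1}\ln L)$ for all $r$. Finally, $\rho\le CL^2m^2$ implies $W\le CL^2/r^3$, so that $\delta W\ge\kappa/2r$ for $r\ge CL$.

By Eqs.~(\ref{W0}) and (\ref{dW}), the right side of Eq.~(\ref{Delta}) is bounded for $R\le L$. Thus $cr^\beta\le u(r)\le Cr^\beta$ for $1\le r\le L$. The functions $u$ and $u'$ increase to limits $u_0$ and $u_0'$ as $\zeta\to0$, and $u_0$ obeys the same bounds for all $r\ge1$. Integrate the identity $(u_0'u-u_0u')'=\delta W'\,u_0u$ over the half line, and then integrate by parts. The terms at infinity vanish, and we get
\begin{equation}
4\pi[\chi(0^+)-\chi(\zeta)]=\delta W(0)+\int_0^\infty\delta W\,(u_0u)'\,dr .
\end{equation}
The first term and the region $r\le1$ contribute $O(L^{-1}\ln L)$. For $r\ge1$ we have $(u_0u)'\le2u_0u_0'\le Cr^{2\beta-1}$, so Eq.~(\ref{dW}) bounds the rest by $CL^{2\beta-1}$. For $r\ge CL$ we have $(u_0u)'\ge W_0u_0\,u(L)\ge cr^{\beta-1}L^\beta$, so this region alone gives at least $cL^{2\beta-1}$. Consequently, for $N>N_c$ and small $\zeta$,
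\begin{equation}
c\,(\zeta^2)^{\sqrt{1-N_c/N}}\le\chi(0^+)-\chi(\zeta)\le C\,(\zeta^2)^{\sqrt{1-N_c/N}}. \label{power}
\end{equation}
The exponent is the one that scaling suggests from the massless ladder \cite{GHR}.

We turn to nonzero real $P$ and keep all Dirac structures of the vertex. On matrix-valued functions, with the scalar product $\langle X,Y\rangle=\frac14\int{\rm Tr}\,X^\dagger Y$, Eq.~(\ref{bse}) is $\Gamma={\bf 1}+VMR_P\Gamma$. The two Hermitian operators are
\[
(R_PX)(k)=\frac{(\gamma\cdot k_+)X(k)(\gamma\cdot k_-)}{k_+^2k_-^2},\qquad
(MX)(r)=\frac14\big[\gamma_\mu X\gamma_\mu+(\gamma\cdot\hat r)X(\gamma\cdot\hat r)\big].
\]
The operator $M$ is an average of four unitary maps, so $\|M\|\le1$. Also, $R_P$ is a unitary map divided by $|k_+||k_-|$. The Schwarz inequality gives
\[
|\langle V^{1/2}X,R_PV^{1/2}Y\rangle|\le\big\||k_+|^{-1}V^{1/2}X\big\|\,\big\||k_-|^{-1}V^{1/2}Y\big\| .
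\]
A shift of $k$ is multiplication by a phase in position space, and it commutes with $V$. The right side is therefore at most $\|V^{1/2}(-\nabla^2)^{-1}V^{1/2}\|\,\|X\|\,\|Y\|$. This last operator norm is given by the $s$ wave, whose kernel dominates those of the other partial waves. In the $s$ wave the operator is $TT^\dagger$, of norm $\lambda$. Hence
\begin{equation}
\|K_P\|\le\lambda(\zeta)\quad\hbox{for all real }P,\qquad K_P=MV^{1/2}R_PV^{1/2}. \label{norm}
\end{equation}
A state with frequency $\omega$ and momentum ${\bf p}$ below the continuum has $P^2={\bf p}^2-\omega^2>0$. It would be an eigenvector of $K_P$ with eigenvalue 1. The stable Wigner phase therefore has no such exciton.

The proof of Eq.~(\ref{norm}) uses only that $\tilde D$ is positive and decreasing. It applies to the propagator of Ref.~\cite{SH}, which at the physical coupling is
\[
\tilde D(r)=\frac{m}{8r}\int_1^\infty(1-s^{-2})e^{-2mrs}ds\le\frac1{16r^2}.
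\]
In that case $W\le1/6r$, so $\|K_P\|\le2/3$ for every $m$ and $P$. With the Ward identity enforced, their ladder has no exciton. This proves what they considered likely.

The bound also controls small momenta. Iterating the resolvent identity once gives
\begin{equation}
\chi(P)-\chi(0)=\int_kF^2(k)\Big[\frac{k_+\cdot k_-}{k_+^2k_-^2}-\frac1{k^2}\Big]+\langle Y,(1-K_P)^{-1}MY\rangle,\qquad Y=V^{1/2}(R_P-R_0)F .
\end{equation}
The function $F$ is continuous and $|F|\le F(0)$. The bracket is absolutely integrable, with integral $-P/16$. After the rescaling $k\to Pk$, dominated convergence shows that the first term is $-F^2(0)P/16+o(P)$.

For the second term, $(R_P-R_0){\bf 1}$ has the form $P^{-2}\Phi(k/P)$. The function $\Phi$ has at most inverse-square singularities and decays as $k^{-3}$, so it lies in $L^{12/11}$. The Hausdorff-Young inequality bounds $(R_P-R_0)F$ in $L^{12}(d^3r)$ by $CP^{3/4}$. Since $V\in L^{6/5}$, H\"older's inequality gives $\|Y\|\le CP^{3/4}$, and the second term is $O(P^{3/2})$. Thus
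\begin{equation}
\chi(P)=\chi(0)-\frac{F^2(0)}{16}\,P+o(P). \label{slope}
\end{equation}
The coefficient $F^2(0)$ is completely monotone in $\zeta^2$, and for $N<N_c$ it diverges as $(\zeta^2-\zeta_c^2)^{-2}$.

There is no finite counterpart of these results in the Nambu phase for the channel used in Ref.~\cite{Li14}. Let $U$ be the Fourier transform of $V$. The gap and vertex equations are then
\[
B(p)=\int_k\frac{U(p-k)B(k)}{k^2+B^2},\qquad F(p)=1+\int_k\frac{U(p-k)F(k)}{k^2+B^2}.
\]
Multiplying the second by $B/(p^2+B^2)$ and integrating would give $\int_pB/(p^2+B^2)=0$. Hence no bounded $F$ exists when $B>0$. This is the usual Goldstone pole \cite{MRT}, and the finite Nambu curve of Ref.~\cite{Li14} is a consequence of setting $F=1$.

\section{the effect of the gauge boson mass at real frequencies}

At fixed $\alpha$ and $\zeta$ the propagator $D$ is of order $1/N$. For a flavor-nonsinglet operator, the complete $1/N$ correction consists of one vertex graph and two self-energy graphs. Their sum is gauge independent, and we evaluate it with $D_{\mu\nu}=D\,\delta_{\mu\nu}$.

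Put $a=k$, $b=k+q$, $c=k+q+P$, $d=k+P$, and $s=|P+q|$, $t=|P-q|$, $\sigma=P\cdot q$. After the traces, $\chi_1(P)=\int_qD(q)(J_v+J_s)$, where
\[
J_v=\int_k\frac{3(a\cdot d)(b\cdot c)+(a\cdot c)(b\cdot d)-(a\cdot b)(c\cdot d)}{a^2b^2c^2d^2},\qquad
J_s=-2\int_k\frac{2(a\cdot d)(a\cdot b)-a^2\,b\cdot d}{a^4b^2d^2}.
\]
Both integrals converge. Four times the numerator of $J_v$ is
\[
4(a^2b^2+c^2d^2)+2(a^2c^2+b^2d^2)-(4P^2-2\sigma)(a^2+c^2)-(4P^2+2\sigma)(b^2+d^2)+4P^4+2P^2q^2-4\sigma^2 .
\]
In three dimensions a bubble with momentum $p$ equals $1/8p$, and a triangle with sides $p_1,p_2,p_3$ equals $1/8p_1p_2p_3$. The identity $a^2+c^2-b^2-d^2=2\sigma$ reduces the box to $(1/t-1/s)/8Pq\sigma$. The integrand of $-J_s$ is
\[
\frac1{b^2d^2}-\frac{2\sigma}{a^2b^2d^2}+\frac{(d^2-P^2)(b^2-q^2)}{a^4b^2d^2}.
\]
The inversion $k\to k/k^2$ turns the last term into a bubble, with value $\sigma/8Pqt$. Collecting terms,
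\begin{equation}
8(J_v+J_s)=\frac2q+\Big(\frac12-\frac{2P}q\Big)\Big(\frac1s+\frac1t\Big)-\frac1t+\frac\sigma{Pqt}+\frac{P(2P^2+q^2)}{2q\sigma}\Big(\frac1t-\frac1s\Big). \label{J}
\end{equation}
After symmetrization in $q$, this is the integrand found by Rantner and Wen \cite{RW}.

The angular average can be done exactly. Let $q_<$ and $q_>$ be the smaller and the larger of $P$ and $q$. The average of $1/s$ and of $1/t$ is $1/q_>$, and that of $\sigma/t$ is $q_<^2/3q_>$. Using $s-t$ as the integration variable, the average of $(1/t-1/s)/2\sigma$ is ${\rm arsinh}(q_</q_>)/Pq\sqrt{P^2+q^2}$. Hence
\begin{equation}
\chi_1(P)=\frac1{16\pi^2}\int_0^\Lambda dq\,qD(q)\,[2-g(q/P)], \label{chi1}
\end{equation}
with
\begin{equation}
g(x)=\begin{cases}4-\dfrac{x^2}3-(2+x^2)S(x),&x\le1,\\[2mm] \dfrac1x\Big[\dfrac{11}3-\Big(1+\dfrac2{x^2}\Big)S(1/x)\Big],&x\ge1,\end{cases}
\qquad S(x)=\frac{{\rm arsinh}\,x}{x\sqrt{1+x^2}}. \label{g}
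\end{equation}
The function $g$ is continuous, with $g(0)=2$ and $xg(x)\to8/3$ at infinity. At $P=0$, Eq.~(\ref{chi1}) reproduces $\chi_1$ in Eq.~(\ref{main}). For $\zeta=0$ and $P\ll\alpha$, it multiplies the free result $-P/16$ by $1+(64/3\pi^2N)\ln(\alpha/P)$. This is the known anomalous dimension \cite{RW,Franz}.

We need two properties of $g$:
\begin{equation}
g(x)\ \hbox{is strictly decreasing},\qquad xg(x)\ \hbox{is strictly increasing}. \label{mono}
\end{equation}
To prove them, write $S(x)=\int_0^1d\tau/(1+x^2v)$ with $v=1-\tau^2$. For $x\le1$ put $z=x^2$. Since $\int_0^1(2v-1)d\tau=1/3$,
\[
-\frac{dg}{dz}=\int_0^1(2v-1)\,\ell(v)\,d\tau,\qquad \ell(v)=1-(1+zv)^{-2}.
\]
The function $\ell$ increases with $v$ and lies between 0 and $3/4$. Replacing $\ell(v)$ by $\ell(1/2)$ lowers the integrand, so $-dg/dz>0$ for $z>0$. Using $2v-1\le v$ gives $-dg/dz\le1/2$. Thus $g\ge3/2$ and $-xg'\le1$, and $(xg)'>0$.

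For $x\ge1$ put $y=1/x$ and $z=y^2$. The derivative of $(1+2z)S(y)$ with respect to $z$ is $I=\int_0^1(2-v)(1+zv)^{-2}d\tau>0$. Hence $xg$ increases with $x$. Moreover $dg/dy=11/3-(1+2z)S(y)-2zI$, and both subtracted terms increase with $z$ on $[0,1]$. So $dg/dy$ is at least its value at $y=1$, which is $13/6-5S(1)/2$. This is positive because $S(1)=\ln(1+\sqrt2)/\sqrt2<2/3$. This proves Eq.~(\ref{mono}).

In particular $0<g<2$. Since $\partial D<0$, Eq.~(\ref{chi1}) shows that the mass suppresses the susceptibility at every Euclidean momentum.

Equation (\ref{chi1}) also shows what a bare scalar vertex misses. At $P=0$ in Landau gauge, the vertex graph alone is $\int_q2D(q)/8q$, which is already the whole of $\chi_1$. The self-energy graphs, which are all that remains when $F=1$, therefore have no $\zeta$ dependence at order $1/N$. The decrease seen in Ref.~\cite{Li14} is a higher-order effect in a gauge-dependent part of $\chi$. In the gauge (\ref{gauge}) that part does not depend on $\zeta$ at any order.

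To continue to real frequencies, we insert Eq.~(\ref{KL}) into $\chi_1(P)-\chi_1(0)$ and substitute $q=mP/\Omega$. The integrand has one sign, so the integrals may be interchanged. Including the free term, we get
\[
\chi(P)-\chi(0)=-\frac2\pi\int_0^\infty d\Omega\,\frac{P^2\,\chi''(\Omega)}{\Omega(\Omega^2+P^2)},
\]
where
\begin{equation}
\boxed{\;\chi''(\Omega)=\frac\Omega{16}+\frac1{32\pi}\int_0^\infty dm\,\rho(m)\,g\Big(\frac m\Omega\Big)+O(1/N^2).\;} \label{spec}
\end{equation}
This is a once-subtracted dispersion relation. Therefore ${\rm Im}\,\chi(\omega,{\bf p})=\chi''(\sqrt{\omega^2-{\bf p}^2})$ for $\omega>|{\bf p}|$, and it vanishes below the continuum. Relations of this kind between Euclidean kernels and massive-boson corrections are familiar from four-dimensional QCD \cite{BBB}. As a check, Eqs.~(\ref{spec}) and (\ref{trace}) give $\chi''/\Omega\to(1+2\,{\rm Tr}\,H)/16$ as $\Omega\to0$. This is $F^2(0)/16$ to first order, in agreement with Eq.~(\ref{slope}).

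The dependence on the mass now follows from Eq.~(\ref{KL}). The derivative $\partial\rho(m)$ has the sign of $m-\zeta$, and $\int\partial\rho\,dm=0$. Since $g$ is decreasing, at order $1/N$
\begin{equation}
\partial\chi''(\Omega)=\frac1{32\pi}\int_0^\infty dm\,\partial\rho(m)\Big[g\Big(\frac m\Omega\Big)-g\Big(\frac\zeta\Omega\Big)\Big]<0\qquad\hbox{for all }\Omega>0. \label{dyn}
\end{equation}
The gauge boson mass lowers the neutron scattering intensity at every point of the continuum.

The line shape is fixed by Eq.~(\ref{mono}) as well. For any positive $\rho$ for which the integral converges, $\chi''$ strictly increases with $\Omega$ and $\chi''/\Omega$ strictly decreases. Neither has a peak at this order, even if the gauge boson is a sharp particle.

The propagator $8/N\sqrt{q^2+\zeta^2}$ of Ref.~\cite{RW} has $\rho=16m/\pi N\sqrt{m^2-\zeta^2}$ for $m>\zeta$, and $\chi''/\Omega$ then contains a cutoff-dependent constant. The remainder,
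\[
-\frac1{32\pi}\int_\zeta^\infty\frac{dm}m\,\rho(m)\Big[\frac83-\frac m\Omega\,g\Big(\frac m\Omega\Big)\Big],
\]
is finite, continuous and decreasing through $\Omega=\zeta$. A Euclidean fit of the form $P\ln(P^2+\zeta^2)$ would instead diverge at $\Omega=\zeta$ when continued. A resonance obtained in that way belongs to the fit.

\section{conclusions}

We have studied the staggered spin susceptibility of QED$_3$ with a massive gauge boson, keeping the scalar vertex and the Ward identity. The ladder sum reduces to the positive series (\ref{main}). It follows that the static susceptibility is completely monotone in $\zeta^2$ throughout the stable Wigner phase, with the pole (\ref{pole}) for $N<N_c$ and the power law (\ref{power}) for $N>N_c$. This phase has no exciton below the continuum. At order $1/N$ the dynamical susceptibility is given by Eq.~(\ref{spec}). It is suppressed at every frequency and has no resonance. If $\zeta$ grows with doping, as argued in Refs.~\cite{RW,Li14}, doping weakens both the static and the dynamical antiferromagnetic response.

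The results of Sec.~III hold to all orders within the ladder truncation. The values of $N_c$ and $\zeta_c$ depend on that truncation, and higher-order calculations give a smaller $N_c$ \cite{NLO}. The results of Sec.~IV involve no truncation but are restricted to order $1/N$. We have not proved monotonicity at arbitrary frequency beyond that order.

\begin{thebibliography}{99}
\bibitem{Pisarski} R. D. Pisarski, Phys. Rev. D {\bf 29}, 2423 (1984); T. Appelquist, D. Nash and L. C. R. Wijewardhana, Phys. Rev. Lett. {\bf 60}, 2575 (1988).
\bibitem{Nash} D. Nash, Phys. Rev. Lett. {\bf 62}, 3024 (1989).
\bibitem{KimLee} D. H. Kim and P. A. Lee, Ann. Phys. (N.Y.) {\bf 272}, 130 (1999).
\bibitem{RW} W. Rantner and X.-G. Wen, Phys. Rev. B {\bf 66}, 144501 (2002).
\bibitem{Franz} M. Franz, T. Pereg-Barnea, D. E. Sheehy and Z. Te\v{s}anovi\'c, Phys. Rev. B {\bf 68}, 024508 (2003).
\bibitem{LiuCheng} G.-Z. Liu and G. Cheng, Phys. Rev. D {\bf 67}, 065010 (2003); T. Pereg-Barnea and M. Franz, arXiv:cond-mat/0209301.
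\bibitem{SH} B. H. Seradjeh and I. F. Herbut, arXiv:cond-mat/0701724.
\bibitem{Li13} J.-F. Li, H.-T. Feng, Y. Jiang, W.-M. Sun and H.-S. Zong, arXiv:1306.3013.
\bibitem{Li14} J.-F. Li, F.-Y. Hou, Z.-F. Cui, H.-T. Feng, Y. Jiang and H.-S. Zong, arXiv:1410.6278.
\bibitem{NLG} H. Georgi, E. H. Simmons and A. G. Cohen, Phys. Lett. B {\bf 236}, 183 (1990); T. Kugo and M. G. Mitchard, Phys. Lett. B {\bf 282}, 162 (1992). For a massive gauge boson see T. Itoh, Y. Kim, M. Sugiura and K. Yamawaki, arXiv:hep-th/9411201, and K.-I. Kondo, arXiv:hep-th/9603151.
\bibitem{GHR} V. P. Gusynin, A. H. Hams and M. Reenders, Phys. Rev. D {\bf 63}, 045025 (2001).
\bibitem{RS} M. Reed and B. Simon, {\it Methods of Modern Mathematical Physics IV} (Academic Press, 1978), Secs. XII.2 and XIII.12.
\bibitem{HLP} G. H. Hardy, J. E. Littlewood and G. P\'olya, {\it Inequalities} (Cambridge University Press, 1952), Chap. IX.
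\bibitem{MRT} P. Maris, C. D. Roberts and P. C. Tandy, Phys. Lett. B {\bf 420}, 267 (1998).
\bibitem{BBB} M. Neubert, Phys. Rev. D {\bf 51}, 5924 (1995); P. Ball, M. Beneke and V. M. Braun, Nucl. Phys. B {\bf 452}, 563 (1995).
\bibitem{NLO} V. P. Gusynin and P. K. Pyatkovskiy, Phys. Rev. D {\bf 94}, 125009 (2016); A. V. Kotikov and S. Teber, Phys. Rev. D {\bf 94}, 114011 (2016).
\end{thebibliography}

\end{document}
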